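\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Navier-Stokes equations]{Sharp conditions on the initial density for compressible flows with degenerate viscosities and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic compressible Navier-Stokes equations in $\R^3$ with viscosities $\mu=\alpha\rho$, $\lambda=\rho E(\rho)$ and any adiabatic index $\gamma>1$. The known local theory with far field vacuum assumes $\nabla^2\log\rho_0\in L^2$. We need this only uniformly on unit balls, and so reach exponential and Gaussian densities. For $s\ge3$ and a bounded density $\rho_0\not\equiv0$, a local strong solution exists for every $u_0\in H^s$ if and only if $\rho_0>0$, $\nabla\log\rho_0$ is uniformly locally in $H^{s-1}$, and $\nabla\rho_0^{\gamma-1}\in H^{s-1}$. A corresponding characterization holds for regular solutions in $H^2$. For $\rho_0=\exp(-\langle x\rangle^\sigma)$, the problem is solvable for all $u_0\in H^s$ exactly when $\sigma\le1$, and for all $u_0\in C_c^\infty$ exactly when $\sigma\le2$.
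\end{abstract}

\maketitle

\section{Introduction}

When the viscosity of a gas vanishes with its density, the momentum equations lose both their time derivative and their dissipation at vacuum. We ask which initial densities still allow a local theory in Sobolev spaces. The system is
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[3pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb T
\end{cases}
\end{equation}
for $t\ge0$ and $x\in\R^3$, with initial data
\begin{equation}\label{id}
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, and $P=A\rho^\gamma$ with $A>0$, $\gamma>1$. The viscosities are $\mu=\alpha\rho$ and $\lambda=\rho E(\rho)$, so that
\[
\mathbb T=\rho\,Q(\rho,\nabla u),\qquad Q(\rho,G)=\alpha(G+G^\top)+E(\rho)(\tr G)\,\mathbb I .
\]
Throughout, $s\ge2$ is an integer, and for some $\theta>0$,
\begin{equation}\label{visc}
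\begin{gathered}
\alpha>0,\qquad 2\alpha+3E\ge0,\qquad E\in C^s((0,\infty)),\\
|\rho^jE^{(j)}(\rho)|\le C\rho^\theta\quad(0<\rho\le1,\ 1\le j\le s).
\end{gathered}
\end{equation}
The regularity conditions hold if $E\in C^s([0,\infty))$, and also if $\lambda=\rho^b$ with any $b\ge1$.

For densities bounded below, local existence goes back to Nash \cite{nash}. For constant viscosities, Cho-Choe-Kim \cite{cck} allowed vacuum under a compatibility condition. Non-existence in inhomogeneous Sobolev spaces for compactly supported densities, and the role of the decay rate of the density, were studied by Li-Wang-Xin \cite{lwx} and Li-Xin \cite{lx}.

For viscosities proportional to $\rho^\delta$, regular solutions with vacuum were constructed in \cite{lpz2,xz1} for $\delta>1$, and in \cite{xz2,lly} for $0<\delta<1$. For $\delta=1$, Li-Pan-Zhu \cite{lpz1} treated the plane. The closest work to ours is that of Zhu \cite{zhu} in $\R^3$. With $c=\sqrt{A\gamma}\rho^{(\gamma-1)/2}$ and $\psi=\nabla\log\rho$, he proved local existence and uniqueness when $E\in C^2([0,\infty))$ and
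\begin{equation}\label{zhu}
1<\gamma\le2\ \text{ or }\ \gamma=3,\qquad (c_0,u_0)\in H^2,\qquad \psi_0\in L^6,\quad \nabla\psi_0\in L^2 .
\end{equation}
Recently Chen-Zhang-Zhu \cite{czz} obtained global spherically symmetric solutions with large data for $E=0$ and $1<\gamma<3$. They replace $c_0\in H^2$ by $\nabla\rho_0^{\gamma-1}\in H^1$ and finite mass, and they assume $\psi_0\in L^\infty$ and $\nabla\psi_0\in L^2$. To our knowledge, every result on strong solutions with $\delta=1$ and far field vacuum in $\R^3$ requires $\nabla\psi_0\in L^2$. For the densities
\begin{equation}\label{model}
\rho_0=\exp(-\langle x\rangle^\sigma),\qquad \langle x\rangle=(1+|x|^2)^{1/2},\quad\sigma>0,
\end{equation}
this means $\sigma<1/2$. In this paper we determine how far this restriction can be relaxed.

We write $|f|_p=\|f\|_{L^p}$, $\|f\|_m=\|f\|_{H^m}$, $(\nabla u)_{ij}=\partial_ju_i$ and $D^1=\{f\in L^6:\nabla f\in L^2\}$. The unit ball centered at $y$ is $B_y$, and
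\[
\|f\|_{H^m_\ul}=\sup_{y\in\R^3}\|f\|_{H^m(B_y)},\qquad
\mathcal X_T=L^2(0,T;H^{s+1})\cap H^1(0,T;H^{s-1}).
\]
Recall that $\mathcal X_T\subset C([0,T];H^s)$. The initial density is always assumed bounded.

\begin{definition}[\textbf{Strong solutions}]
A strong solution of order $s$ on $[0,T]$ is a pair with $0\le\rho\in C([0,T];H^s_\loc)$ and $u\in\mathcal X_T$ that satisfies \eqref{ns} a.e. and takes the data \eqref{id}.
\end{definition}

Such a solution satisfies $(\rho,u)\to(0,0)$ as $|x|\to\infty$ whenever $\rho_0\to0$.

\begin{definition}[\textbf{Regular solutions}]
A regular solution is a strong solution of order $2$ with $\rho>0$ and
\[
c\in C([0,T];H^2),\qquad c_t\in C([0,T];H^1),\qquad (\psi_t,u_t)\in C([0,T];L^2).
\]
\end{definition}

This is the definition of \cite{zhu} without the requirement $\psi\in C([0,T];D^1)$.

Fix an even function $0\le\eta\in C_c^\infty(B_0)$ with $\int\eta=1$. For $\rho_0>0$ put
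\[
\bar\psi=\eta*\psi_0,\qquad \Phi=1+|\bar\psi|^2 .
\]
Our main results are as follows.

\begin{theorem}[\textbf{Existence of the unique local strong solution}]\label{th1}
Let $s\ge2$ and $\gamma>1$. Assume that
\begin{equation}\label{H1}
0<\rho_0\in L^\infty\cap H^s_\loc,\qquad \nabla^2\log\rho_0\in H^{s-2}_\ul,
\end{equation}
and that for some $\kappa>0$,
\begin{equation}\label{H2}
e^{\kappa\Phi}u_0\in H^s,\qquad e^{\kappa\Phi}\nabla\rho_0^{\gamma-1}\in H^{s-1}.
\end{equation}
Then for some $T_*>0$, problem \eqref{ns}--\eqref{id} has a unique strong solution of order $s$ on $[0,T_*]$. In particular, this holds for every $u_0\in H^s$ if
\begin{equation}\label{H3}
\rho_0>0,\qquad \nabla\log\rho_0\in H^{s-1}_\ul,\qquad \nabla\rho_0^{\gamma-1}\in H^{s-1}.
\end{equation}
\end{theorem}

Under \eqref{H3}, $\Phi$ and all its derivatives are bounded, so the weight in \eqref{H2} imposes nothing. Condition \eqref{H3} cannot be weakened.

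\begin{theorem}[\textbf{Necessary and sufficient conditions}]\label{th2}
Let $\gamma>1$.

{\rm(a)} Let $s\ge3$, $0\le\rho_0\in L^\infty\cap H^s_\loc$ and $\rho_0\not\equiv0$. A local strong solution of order $s$ exists for every $u_0\in H^s$ if and only if \eqref{H3} holds. If \eqref{H3} fails, the velocities $u_0$ that admit a solution form a meagre subset of $H^s$.

{\rm(b)} Let $s=2$, $\rho_0>0$ and $c_0\in H^2$. A local regular solution exists for every $u_0\in H^2$ if and only if $\psi_0\in H^1_\ul$. If $\psi_0\in D^1$, then also $\psi\in C([0,T_*];D^1)$.
\end{theorem}

Theorem \ref{th1} allows faster decay of the density if the velocity also decays. This stops at the Gaussian rate.

\begin{theorem}[\textbf{Non-existence beyond Gaussian decay}]\label{th3}
Let $\rho_0$ be given by \eqref{model} with $\sigma>2$. Let $u_0=\Omega_0\,(-x_2,x_1,0)^\top$, where $\Omega_0\in C_c^\infty(\R^3)$ is radial, nonnegative and not identically zero. Then \eqref{ns}--\eqref{id} has no strong solution on any time interval.
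\end{theorem}

\begin{corollary}[\textbf{The two decay thresholds}]\label{cor}
Let $s\ge2$, $\gamma>1$, and let $\rho_0$ be given by \eqref{model}. A local strong solution of order $s$ exists
\begin{itemize}
\item[(i)] for every $u_0\in H^s$ if and only if $\sigma\le1$;
\item[(ii)] for every $u_0\in C_c^\infty$ if and only if $\sigma\le2$.
\end{itemize}
\end{corollary}

\begin{remark}
Condition \eqref{zhu} makes $\log\rho_0$ continuous, hence $\rho_0>0$. So Theorem \ref{th2}(b) contains the main theorem of \cite{zhu}, for all $\gamma>1$. Theorem \ref{th2}(a) shows that excluding vacuum at finite points is necessary: one zero of $\rho_0$ destroys solvability for generic $u_0\in H^s$, $s\ge3$.
\end{remark}

\begin{remark}
For $s=2$, the full characterization is proved for regular solutions only. For strong solutions of order $2$ we prove the weaker necessary condition of Lemma \ref{lem:s2}, which suffices for Corollary \ref{cor}. We do not claim that the weight in \eqref{H2} is optimal for every $E$.
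\end{remark}

We work in Lagrangian coordinates, as in \cite{nash,danchin}. There $\psi_0$ is a fixed coefficient, so no transport estimate for $\psi$ is needed. Its growth is absorbed by a weight that decreases in time, a classical device for parabolic equations (see \cite{aronson}). Uniqueness rests on weighted Korn inequalities; related ones appear in \cite{cdhmm}. Theorem \ref{th3} holds because a localized swirl instantly makes the whole far field rotate. The exponent $2$ is the known threshold for ultracontractivity of the diffusion associated with $e^{-|x|^\sigma}dx$ (see \cite{kkr}), and we exploit this through a De Giorgi iteration.

Section 2 collects the auxiliary lemmas. Section 3 proves Theorem \ref{th1}, and Section 4 proves Theorem \ref{th2}. Section 5 proves Theorem \ref{th3} and Corollary \ref{cor}.

\section{Preliminary}

The Sobolev product laws and a partition of unity give
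\begin{equation}\label{prod}
\begin{aligned}
\|bf\|_i&\le C\|b\|_{H^s_\ul}\|f\|_i&&(0\le i\le s),\\
\|bf\|_i&\le C\|b\|_{H^{s-1}_\ul}\|f\|_{i+3/4}&&(0\le i\le s-1).
\end{aligned}
\end{equation}
We write $a_0=\log\rho_0$. From now on, $c$ denotes a small positive constant, except in Subsection 4.2.

\begin{lemma}\label{lem:rho}
Assume \eqref{H1}. Then $\psi_0-\bar\psi\in H^{s-1}_\ul$, and for $j\ge1$,
\begin{equation}\label{Phi}
|\nabla^j\bar\psi|+|\nabla^j\Phi^{1/2}|\le C_j,\qquad |\nabla^j\Phi|\le C_j\Phi^{1/2}.
\end{equation}
With $\ell_y(x)=a_0(y)+\bar\psi(y)\cdot(x-y)$, we have, uniformly in $y$,
\begin{equation}\label{affine}
\|a_0-\ell_y\|_{H^s(B_y)}\le C,\qquad \sup_{B_y}\rho_0\le Ce^{-c\Phi(y)} .
\end{equation}
\end{lemma}

\begin{proof}
The formula $\nabla^j\bar\psi=\nabla^{j-1}\eta*\nabla\psi_0$ gives \eqref{Phi}. Poincar\'e's inequality gives $\psi_0-\bar\psi\in H^{s-1}_\ul$. Thus $\nabla(a_0-\ell_y)$ is bounded in $H^{s-1}(B_y)$. Since $a_0-\ell_y$ vanishes at $y$ and $s\ge2$, the first bound in \eqref{affine} follows. It holds equally on balls of any fixed radius.

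Let $\bar a=\eta*a_0$. Since $\eta$ is even, the first bound gives $|\bar a-a_0|\le C$. The function $\bar a$ has gradient $\bar\psi$ and bounded Hessian. Taylor's formula in the direction $\bar\psi(y)$ yields $\bar a(y)+c|\bar\psi(y)|^2\le\sup a_0$. Hence $\rho_0\le Ce^{-c\Phi}$. Finally, $\Phi$ is comparable to $\Phi(y)$ on $B_y$ by \eqref{Phi}.
\end{proof}

\begin{lemma}\label{lem:comp}
Assume \eqref{H1}. Then $E(\rho_0)\in H^s_\ul$, $\|\rho_0^{\gamma-1}\|_{H^s(B_y)}\le Ce^{-c\Phi(y)}$, and
\[
\sup_{\|b\|_s\le r}\|E(\rho_0e^b)-E(\rho_0)\|_{H^s_\ul}\longrightarrow0\qquad\text{as }r\to0.
\]
\end{lemma}

\begin{proof}
Let $f(a)=E(e^a)$. On each half-line $a\le N$, the functions $f,\dots,f^{(s)}$ are bounded and uniformly continuous, and $|f^{(j)}(a)|\le Ce^{\theta a}$ for $1\le j\le s$. Let $\|b\|_s\le r\le1$. A derivative of $f(a_0+b)$ of order between $1$ and $s$ is a sum of terms
\[
f^{(j)}(a_0+b)\prod_{i=1}^j\partial^{\beta_i}h_i,\qquad h_i\in\{a_0,b\},\quad|\beta_i|\ge1,\quad\sum_i|\beta_i|\le s .
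\]
In $L^2(B_y)$ the product is at most $C\prod_i\|\nabla h_i\|_{H^{s-1}(B_y)}$. By Lemma \ref{lem:rho},
\[
\|\nabla a_0\|_{H^{s-1}(B_y)}\le C\Phi(y)^{1/2},\qquad \sup_{B_y}|f^{(j)}(a_0+b)|\le Ce^{-c\Phi(y)}.
\]
The exponential absorbs the powers of $\Phi(y)$. This proves the first claim. The choice $f(a)=e^{(\gamma-1)a}$ proves the second.

In the difference, the terms with some $h_i=b$ are $O(r)$. The others contain $f^{(j)}(a_0+b)-f^{(j)}(a_0)$. This factor is $o(1)$ uniformly as $r\to0$, and is at most $Ce^{-c\Phi(y)}$. It is therefore at most $o(1)e^{-c\Phi(y)/2}$, which gives the last claim.
\end{proof}

Let $G^\circ=\frac12(G+G^\top)-\frac13(\tr G)\mathbb I$. By \eqref{visc},
\begin{equation}\label{coer}
Q(\rho,G):G\ge2\alpha|G^\circ|^2 .
\end{equation}

\begin{lemma}\label{lem:korn}
Suppose that $\rho_0$ satisfies \eqref{H1} or is given by \eqref{model}. Then
\begin{equation}\label{korn}
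\int\rho_0|\nabla w|^2\le C\int\rho_0\big(|(\nabla w)^\circ|^2+|w|^2\big)\qquad\text{for all }w\in H^1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z,\xi\in\mathbb C^3$ satisfy $(z\otimes\xi)^\circ=0$. Then $z\otimes\xi+\xi\otimes z$ is a multiple of $\mathbb I$ of rank at most two. So it vanishes, and $z=0$ or $\xi=0$. By compactness, $|z\otimes\xi|\le C|(z\otimes\xi)^\circ|$ for all $z,\xi\in\mathbb C^3$.

Let $\ell$ be affine and let $w$ have compact support. The Fourier transform of $e^{\ell/2}\nabla w$ at $\xi\in\R^3$ is $\widehat{e^{\ell/2}w}\otimes(i\xi-\nabla\ell/2)$. Hence
\[
\int e^\ell|\nabla w|^2\le C\int e^\ell|(\nabla w)^\circ|^2,
\]
with $C$ independent of $\ell$. Under \eqref{H1}, $\rho_0$ is comparable to $e^{\ell_y}$ on $B_y$. A partition of unity then gives \eqref{korn}.

For \eqref{model}, we use the trace-free Korn inequality \cite{dain}: on the unit ball of $\R^3$, $\|\nabla w\|_{L^2}\le C(\|(\nabla w)^\circ\|_{L^2}+\|w\|_{L^2})$. By scaling, it holds with the same constant on each ball $\{|x|<R\}$, $R\ge1$. The weight $\min\{\rho_0,\rho_0|_{|x|=1}\}$ is comparable to $\rho_0$ and is a positive superposition of the indicator functions of these balls. Integrating the squared inequality in $R$ gives \eqref{korn}.
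\end{proof}

Finally we recall the Lagrangian formulation. For $u\in\mathcal X_T$, let $X$ be its flow and set
\[
v=u\circ X,\qquad F=\nabla X=\mathbb I+\int_0^t\nabla v,\qquad J=\det F .
\]
Since $s+1>5/2$, the maps $X(t)$ are $C^1$ diffeomorphisms with $X-\mathrm{id}\in C([0,T];H^{s+1})$. Composition with $X(t)^{\pm1}$ is bounded on $H^m$, $0\le m\le s+1$, and strongly continuous in $t$ (see \cite{ikt}). Thus $v\in\mathcal X_T$, with bounds depending only on $T$ and $\|u\|_{\mathcal X_T}$. Conversely, each $v\in\mathcal X_T$ with $|F-\mathbb I|\le1/2$ defines $u=v\circ X^{-1}\in\mathcal X_T$.

The continuity equation is equivalent to $\rho\circ X=\rho_0/J$. By Piola's identity, the momentum equations become
\begin{equation}\label{lag}
\rho_0v_t=\dv\big(\rho_0\,\mathcal S(a_0,F,\nabla v)\big),
\end{equation}
where the divergence acts on rows and
\[
\begin{gathered}
\mathcal S(a,F,G)=\mathcal C(a,F)G-Ae^{(\gamma-1)a}\Pi(F),\\
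\mathcal C(a,F)G=Q(e^a/J,GF^{-1})F^{-\top},\qquad \Pi(F)=J^{1-\gamma}F^{-\top}.
\end{gathered}
\]

\section{Existence of the unique strong solution}

In Subsections 3.1--3.4 we assume \eqref{H1}--\eqref{H2}.

\subsection{Linearization}
Put $\mathcal DG=\dv G+G\psi_0$ and $\mathcal Lv=\mathcal DQ(\rho_0,\nabla v)$. Then \eqref{lag} reads
\begin{equation}\label{nl}
v_t-\mathcal Lv=\mathcal N(v),\qquad v(0)=u_0,
\end{equation}
where
\begin{equation}\label{N}
\begin{split}
\mathcal N(v)={}&\mathcal D\Big[\big(\mathcal C(a_0,F)-\mathcal C(a_0,\mathbb I)\big)\nabla v-A\rho_0^{\gamma-1}\big(\Pi(F)-\mathbb I\big)\Big]\\
&-\frac{A\gamma}{\gamma-1}\nabla\rho_0^{\gamma-1}.
\end{split}
\end{equation}
We first study the linear problem
\begin{equation}\label{lin}
v_t-\mathcal Lv=f,\qquad v(0)=u_0 .
\end{equation}

Let $0<\kappa_1\le\min\{1,\kappa/2\}$, $K\ge4$ and $0<T\le\kappa_1/K$. Set
\[
W=e^{(\kappa_1-Kt)\Phi}\ge1,\qquad p=\nabla\log W,\qquad \Lambda=(K\Phi)^{1/2}.
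\]
In this section $C$ is independent of $K$ and $T$, while $C_K$ may depend on $K$. Let $\mathcal H_m$ be the Hilbert space with norm
\[
\|f\|_{(m)}^2=\sum_{i=0}^m|\Lambda^{m-i}\nabla^if|_2^2 .
\]
By \eqref{Phi},
\begin{equation}\label{Lam}
\Lambda\ge\tfrac12\sqrt K,\qquad|\nabla^j\Lambda|\le C_j\Lambda .
\end{equation}
Hence $\|f\|_{(m)}$ is equivalent to $\sum_{i\le m}\|\Lambda^{m-i}f\|_i$, uniformly in $K$.

By Lemma \ref{lem:comp}, we can fix $\kappa_1$, independently of $K$, so small that $\Lambda^mW\rho_0^{\gamma-1}$ is bounded in $H^s_\ul$ for $0\le m\le s$, uniformly in $t$. With \eqref{prod} and \eqref{H2}, this gives
\begin{equation}\label{press}
\|W\rho_0^{\gamma-1}f\|_{(s)}\le C_K\|f\|_s,\qquad \|W\nabla\rho_0^{\gamma-1}\|_{(s-1)}\le C_K .
\end{equation}

\begin{lemma}\label{lem:w}
For $0\le m\le s$,
\begin{gather}
\sqrt K\|f\|_{(m)}+\|\nabla f\|_{(m)}+\|\Lambda f\|_{(m)}\le C\|f\|_{(m+1)},\label{w1}\\
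\|bf\|_{(m)}\le C\|b\|_{H^s_\ul}\|f\|_{(m)},\label{w2}\\
\|bf\|_{(m)}\le CK^{-1/8}\|b\|_{H^{s-1}_\ul}\|f\|_{(m+1)}\qquad(m\le s-1),\label{w3}\\
\|pf\|_{(m)}+\|\bar\psi f\|_{(m)}\le CK^{-1/2}\|f\|_{(m+1)}.\label{w4}
\end{gather}
Estimates \eqref{w1}--\eqref{w3} use only the properties \eqref{Lam} of $\Lambda$.
\end{lemma}

\begin{proof}
Estimate \eqref{w1} follows from \eqref{Lam}. For \eqref{w2} and \eqref{w3}, apply \eqref{prod} to $h=\Lambda^{m-i}f$, and use
\[
\|h\|_{i+3/4}\le CK^{-1/8}\big(\|h\|_{i+1}+\sqrt K\|h\|_i\big).
\]
For \eqref{w4}, note that $p$, $\bar\psi$ and each of their derivatives are $O(K^{-1/2}\Lambda)$.
\end{proof}

We have $W\nabla v=\nabla(Wv)-Wv\otimes p$ and $W\mathcal DG=\dv(WG)+WG(\psi_0-p)$. Splitting $\psi_0=\bar\psi+(\psi_0-\bar\psi)$, we obtain
\begin{equation}\label{w5}
\|W\nabla v\|_{(s)}\le C\|Wv\|_{(s+1)},\qquad\|W\mathcal DG\|_{(s-1)}\le C\|WG\|_{(s)} .
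\end{equation}

\subsection{A priori estimate}
Consider the problem
\begin{equation}\label{zeq}
z_t+\Lambda^2z-\dv Q(\rho_0,\nabla z)=g,\qquad z(0)=0 .
\end{equation}

\begin{lemma}\label{lem:z}
Let $K$ be sufficiently large. For each $g\in L^2(0,T;\mathcal H_{s-1})$, problem \eqref{zeq} has a unique solution with
\begin{equation}\label{zest}
\int_0^T\big(\|z\|_{(s+1)}^2+\|z_t\|_{(s-1)}^2\big)dt\le C\int_0^T\|g\|_{(s-1)}^2dt .
\end{equation}
\end{lemma}

\begin{proof}
Write $\dv Q(\rho_0,\nabla z)=\alpha\Delta z+\nabla(q\dv z)$, where $0\le q=\alpha+E(\rho_0)\in H^s_\ul$.

\underline{Step 1}. Suppose first that $\Lambda$ is any bounded function satisfying \eqref{Lam}, and that $z\in\mathcal X_T$ is a solution. For $|\beta|=i\le s$, apply $\partial^\beta$ to \eqref{zeq} and test with $\Lambda^{2(s-i)}\partial^\beta z$. Dropping the nonnegative term containing $q|\dv\partial^\beta z|^2$, we get
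\[
\begin{split}
\frac12\frac d{dt}|\Lambda^{s-i}\partial^\beta z|_2^2&+|\Lambda^{s+1-i}\partial^\beta z|_2^2+\alpha|\Lambda^{s-i}\nabla\partial^\beta z|_2^2\\
&\le C\big(\|g\|_{(s-1)}+R_1+R_2\big)\|z\|_{(s+1)} .
\end{split}
\]
Here the term with $g$ was integrated by parts once when $i=s$, and
\[
R_1=|\Lambda^{s-1-i}[\partial^\beta,\Lambda^2]z|_2+|\Lambda^{s-i}\partial^\beta z|_2,\qquad
R_2=|\Lambda^{s-i}[\partial^\beta,q]\dv z|_2 .
\]
By \eqref{Lam} and \eqref{w1}, $R_1\le C\|z\|_{(s)}\le CK^{-1/2}\|z\|_{(s+1)}$. The commutator in $R_2$ is a sum of terms $\partial^{\beta'}(\partial_jq\,\partial^{\beta''}\dv z)$ with $|\beta'|+|\beta''|=i-1$. By \eqref{w3},
\[
R_2\le C\sum_{|\beta''|\le i-1}\|\nabla q\,\partial^{\beta''}\dv z\|_{(s-1-|\beta''|)}\le CK^{-1/8}\|z\|_{(s+1)} .
\]
After summation over $\beta$, the dissipative terms control $c\|z\|_{(s+1)}^2$. For large $K$ they absorb $R_1$ and $R_2$. This bounds $z$ as in \eqref{zest}. The bound for $z_t$ follows from the equation, \eqref{w1} and \eqref{w2}.

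The same estimate holds with $q$ replaced by $\vartheta q$, $0\le\vartheta\le1$. For $\vartheta=0$, \eqref{zeq} is a heat equation with a smooth bounded potential. The method of continuity therefore gives existence for bounded $\Lambda$.

\underline{Step 2}. For our $\Lambda$, the functions $\Lambda_N=N\Lambda/(N+\Lambda)$, $N\ge\sqrt K$, are bounded, increase to $\Lambda$, and satisfy \eqref{Lam} uniformly in $N$. A weak limit of the corresponding solutions solves \eqref{zeq}, and satisfies \eqref{zest} by lower semicontinuity. Uniqueness follows by testing with $z$.
\end{proof}

\subsection{Unique solvability of the linearization}
Let $\mathcal Y_T$ be the Hilbert space with norm
\[
\|v\|_{\mathcal Y_T}^2=\int_0^T\big(\|Wv\|_{(s+1)}^2+\|(Wv)_t\|_{(s-1)}^2\big)dt .
\]
Since $|\nabla^jW^{-1}|\le C_j\Lambda^j$ and $Wv_t=(Wv)_t+\Lambda^2Wv$, we have $\|v\|_{\mathcal X_T}\le C\|v\|_{\mathcal Y_T}$.

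\begin{lemma}\label{lem:lin}
Fix $K$ sufficiently large. If $Wf\in L^2(0,T;\mathcal H_{s-1})$, then \eqref{lin} has a unique solution in $\mathcal Y_T$, and
\[
\|v\|_{\mathcal Y_T}\le C_0\big(1+\|Wf\|_{L^2(0,T;\mathcal H_{s-1})}\big).
\]
The constant $C_0$ depends on the data but not on $T$ or $f$.
\end{lemma}

\begin{proof}
For $z=Wv$,
\[
W(v_t-\mathcal Lv)=z_t+\Lambda^2z-\dv Q(\rho_0,\nabla z)+\mathcal Rz,
\]
where
\[
\mathcal Rz=\dv Q(\rho_0,z\otimes p)-Q(\rho_0,\nabla z-z\otimes p)(\psi_0-p).
\]
Lemma \ref{lem:w} gives $\|\mathcal Rz\|_{(s-1)}\le CK^{-1/8}\|z\|_{(s+1)}$. For large $K$, Lemma \ref{lem:z} and a Neumann series solve the problem with zero initial value.

For general $u_0$, subtract $U=e^{-\kappa\Phi}e^{t\Delta}(e^{\kappa\Phi}u_0)$. The function $e^{t\Delta}(e^{\kappa\Phi}u_0)$ lies in $\mathcal X_1$, and $We^{-\kappa\Phi}\le e^{-\kappa\Phi/2}$ absorbs every power of $\Phi$. Hence $U$ is bounded in $\mathcal Y_T$, and $W(U_t-\mathcal LU)$ is bounded in $L^2(0,T;\mathcal H_{s-1})$, uniformly in $T$.
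\end{proof}

\subsection{Proof of Theorem \ref{th1}}
We first prove uniqueness in a form that will also serve in Section 5.

\begin{lemma}\label{lem:uniq}
Let $\rho_0$ be positive and bounded, and satisfy \eqref{korn}. There is $\delta>0$ such that two strong solutions with the same data $(\rho_0,u_0)$ coincide as long as $|F_1-\mathbb I|_\infty+|F_2-\mathbb I|_\infty\le\delta$.
\end{lemma}

\begin{proof}
Let $w=v_1-v_2$. By \eqref{coer},
\[
\mathcal C(a_0,F_1)G:G\ge2\alpha|(GF_1^{-1})^\circ|^2\ge\alpha|G^\circ|^2-C\delta^2|G|^2 .
\]
Near $F=\mathbb I$, both $\mathcal C(a_0,F)$ and $\rho_0^{\gamma-1}\Pi(F)$ are Lipschitz in $F$, uniformly in $y$. Test the difference of the equations \eqref{lag} with $w$. For small $\delta$, \eqref{korn} and Young's inequality give
\[
\frac d{dt}\int\rho_0|w|^2+c\int\rho_0|\nabla w|^2\le C\int\rho_0|w|^2+C(1+|\nabla v_2|_\infty^2)\int\rho_0|F_1-F_2|^2 .
\]
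The last integral is at most $t\int_0^t\int\rho_0|\nabla w|^2$, and $|\nabla v_2|_\infty^2\in L^1(0,T)$. Gronwall's inequality for $\int\rho_0|w|^2+c\int_0^t\int\rho_0|\nabla w|^2$ gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\underline{Step 1}. Existence. Let
\[
\mathcal B=\{v\in\mathcal Y_T:\ v(0)=u_0,\ \|v\|_{\mathcal Y_T}\le2C_0\}.
\]
This set is convex, weakly compact and weakly metrizable, and it is nonempty by Lemma \ref{lem:lin}. For $v\in\mathcal B$ we have $\sup_t\|F-\mathbb I\|_s\le CC_0\sqrt T$. By Lemma \ref{lem:comp} with $b=-\log J$,
\[
\sup_{v\in\mathcal B}\ \sup_{t\le T}\|\mathcal C(a_0,F)-\mathcal C(a_0,\mathbb I)\|_{H^s_\ul}=:\varepsilon(T)\longrightarrow0\qquad\text{as }T\to0 .
\]
Now \eqref{N}, \eqref{w5}, \eqref{w2} and \eqref{press} imply
\[
\|W\mathcal N(v)\|_{L^2(0,T;\mathcal H_{s-1})}\le CC_0\,\varepsilon(T)+C_K\sqrt T .
\]
Choose $T=T_*$ so small that the right side is at most $1$ and $|F-\mathbb I|\le1/2$. Let $\Psi(v)$ solve \eqref{lin} with $f=\mathcal N(v)$. By Lemma \ref{lem:lin}, $\Psi$ maps $\mathcal B$ into itself.

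Suppose $v_n\rightharpoonup v$ in $\mathcal B$. Then $F_n-\mathbb I$ is bounded in $H^1(0,T;H^s)$, so $F_n\to F$ locally uniformly. The bracket in \eqref{N} therefore converges weakly in $L^2_\loc$, and $\mathcal N(v_n)\to\mathcal N(v)$ in distributions. By the uniform bound, $W\mathcal N(v_n)$ converges weakly in $L^2(0,T;\mathcal H_{s-1})$. The solution operator of \eqref{lin} is affine and continuous, so $\Psi(v_n)\rightharpoonup\Psi(v)$.

The Schauder-Tychonoff theorem gives a fixed point $v$, which solves \eqref{nl}. Then $u=v\circ X^{-1}$ and $\rho=(\rho_0/J)\circ X^{-1}$ form a strong solution.

\underline{Step 2}. Uniqueness. Since $\Lambda Wv\in L^2(0,T_*;H^2)$, we have $|X(t,y)-y|\le C\Phi(y)^{-1/2}$. By \eqref{affine}, $\rho_0(X(t,y))$ is comparable to $\rho_0(y)$. Hence $\rho(t)$ is comparable to $\rho_0$, and satisfies \eqref{korn}, for every $t\le T_*$. If another strong solution agrees with $(\rho,u)$ up to a time $t_0<T_*$, then Lemma \ref{lem:uniq}, applied from $t_0$, shows that they agree slightly longer. So they agree on $[0,T_*]$.
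\end{proof}

\section{Necessary and sufficient conditions}

\subsection{Proof of Theorem \ref{th2}(a)}
Sufficiency is contained in Theorem \ref{th1}. By Baire's theorem, it remains to deduce \eqref{H3} from the assumption that the velocities admitting a solution form a non-meagre set.

\underline{Step 1}. Two solutions with uniform bounds. This step is valid for all $s\ge2$. Let $\mathcal U_n$ be the set of $u_0\in H^s$ that admit a strong solution on $[0,1/n]$ with $\|u\|_{\mathcal X_{1/n}}\le n$. Some $\mathcal U_n$ is dense in a ball of $H^s$.

Let $G_*=\operatorname{diag}(1,1,-2)$, and fix $\phi\in C_c^\infty$ with $\phi(y)=G_*y$ on $B_0$. There is $\epsilon>0$ with the following property. For every $y_0\in\R^3$ and $\delta>0$, the ball contains $u_0^1,u_0^2\in\mathcal U_n$ with
\[
\|u_0^1-u_0^2-\epsilon\phi(\cdot-y_0)\|_s\le\delta .
\]
Let $v_i,F_i$ be the corresponding Lagrangian quantities. All constants below are independent of $y_0$. For $t\le1/n$,
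\begin{equation}\label{short}
\|v_i(t)\|_s\le C,\qquad\|v_i(t)-u_0^i\|_{s-1}+\|F_i(t)-\mathbb I\|_s\le Ct^{1/2}.
\end{equation}

On the open set $\mathcal O=\{\rho_0>0\}$, divide \eqref{lag} by $\rho_0$ and use the chain rule. This gives
\begin{equation}\label{alg}
\mathcal M_i\psi_0=g_i,\qquad
\mathcal M_i=\mathcal S+\partial_a\mathcal S,\qquad
g_i=\partial_tv_i-\partial_F\mathcal S\cdot\nabla F_i-\partial_G\mathcal S\cdot\nabla^2v_i,
\end{equation}
where $\mathcal S$ and its derivatives are evaluated at $(a_0,F_i,\nabla v_i)$. By \eqref{visc}, the derivatives of $\mathcal S$ up to order $s$ are bounded for $a\le\sup a_0$, $F$ near $\mathbb I$ and bounded $G$. Also, $\mathcal S$ is affine in $G$, and
\[
(\mathcal S+\partial_a\mathcal S)(a,\mathbb I,G)=\alpha(G+G^\top)+\big(\lambda'(e^a)\tr G-P'(e^a)\big)\mathbb I .
\]
Since $G_*$ is symmetric and trace-free, on $B_{y_0}\cap\mathcal O$ and for small $t$ we have
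\begin{equation}\label{diff}
\begin{split}
|\mathcal M_1-\mathcal M_2-2\alpha\epsilon G_*|\le{}&C\big|\nabla\big(u_0^1-u_0^2-\epsilon\phi(\cdot-y_0)\big)\big|\\
&+C\sum_{i=1}^2\Big(|\nabla v_i-\nabla u_0^i|+(1+|\nabla u_0^i|)|F_i-\mathbb I|\Big).
\end{split}
\end{equation}
Given a small $\tau>0$, we can choose $t\in(0,\tau)$ at which the equations hold a.e. in space and
\begin{equation}\label{good}
\|v_i(t)\|_{s+1}+\|\partial_tv_i(t)\|_{s-1}\le C\tau^{-1/2},\qquad i=1,2 .
\end{equation}

\underline{Step 2}. Positivity. Let $s\ge3$. By \eqref{short}, interpolation and the embedding $H^{s-1/4}\subset W^{1,\infty}$, the right side of \eqref{diff} is at most $C(\delta+\tau^{1/8})$. Fix $\delta$ and $\tau$, independently of $y_0$, so that $\mathcal M_1-\mathcal M_2$ has a uniformly bounded inverse. At the time chosen in \eqref{good},
\begin{equation}\label{psi}
\psi_0=(\mathcal M_1-\mathcal M_2)^{-1}(g_1-g_2)\qquad\text{on }B_{y_0}\cap\mathcal O .
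\end{equation}
The functions $\partial_tv_i$, $\nabla v_i$, $\nabla^2v_i$, $F_i-\mathbb I$ and $\nabla F_i$ are bounded in $H^{s-1}\subset L^\infty$. Hence $|\nabla\rho_0|\le C\rho_0$ on $\mathcal O$. As $\rho_0\in C^1$, it cannot reach zero along a segment that starts in $\mathcal O$. Therefore $\mathcal O=\R^3$ and $\psi_0\in L^\infty$.

\underline{Step 3}. Higher derivatives. Suppose $\psi_0\in H^{m-1}_\ul$ with $1\le m\le s-1$. Then $a_0-a_0(y_0)$ is bounded in the algebra $H^m\cap L^\infty(B_{y_0})$. By Moser's composition estimate, so are $\mathcal M_i$, $g_i$ and $(\mathcal M_1-\mathcal M_2)^{-1}$. Thus \eqref{psi} gives $\psi_0\in H^m_\ul$. By induction, $\psi_0\in H^{s-1}_\ul$.

\underline{Step 4}. The pressure. Now Lemma \ref{lem:comp} applies, and $\mathcal D$ maps $H^s$ into $H^{s-1}$. At the time chosen in \eqref{good}, every term of \eqref{nl}--\eqref{N} other than $\nabla\rho_0^{\gamma-1}$ lies in $H^{s-1}$. So this term does too, and \eqref{H3} holds. \qed

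\begin{lemma}\label{lem:s2}
Let $0<\rho_0\in L^\infty\cap H^2_\loc$. Suppose that a strong solution of order $2$ exists for a non-meagre set of $u_0\in H^2$. Then there is $C$ such that $|\psi_0|\le C$ on at least half of every unit ball.
\end{lemma}

\begin{proof}
Use Step 1 with $s=2$. The right side of \eqref{diff} is at most $C(\delta+\tau^{1/2})$ in $L^2(B_{y_0})$. For small fixed $\delta$ and $\tau$, the matrix $\mathcal M_1-\mathcal M_2$ thus has a uniformly bounded inverse on three quarters of $B_{y_0}$. By \eqref{good}, $|g_i|_2\le C$. Now apply Chebyshev's inequality to \eqref{psi}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}(b)}
For a strong solution with positive density,
\begin{equation}\label{psit}
\psi_t=-\nabla(u\cdot\psi+\dv u).
\end{equation}

Suppose that a regular solution exists for each $u_0\in H^2$. Both sides of \eqref{psit} are continuous in time as distributions. Evaluating at $t=0$ gives $\nabla(u_0\cdot\psi_0)\in L^2$ for all $u_0\in H^2$. By the closed graph theorem,
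\[
|\nabla(u_0\cdot\psi_0)|_2\le C\|u_0\|_2 .
\]
Take $u_0=\chi(\cdot-y)e_j$, where $\chi\in C_c^\infty$ equals $1$ on $B_0$. Poincar\'e's inequality for the compactly supported function $u_0\cdot\psi_0$ gives $\psi_0\in H^1_\ul$.

Conversely, let $\psi_0\in H^1_\ul$. Since $\nabla\rho_0^{\gamma-1}$ is a constant multiple of $c_0\nabla c_0\in H^1$, Theorem \ref{th1} applies. Its solution satisfies
\[
c\circ X=c_0J^{(1-\gamma)/2},\qquad\psi\circ X=F^{-\top}(\psi_0-\nabla\log J).
\]
Hence $c\in C([0,T_*];H^2)$, and $\psi$ is bounded in $H^1_\ul$ and continuous in $H^1_\loc$. If $\psi_0\in D^1$, the same formula gives $\psi\in C([0,T_*];D^1)$.

The curve $u(t)$ is compact in $H^2$, so its tails are uniformly small. It follows that
\[
u\cdot\psi\in C([0,T_*];H^1),\qquad \nabla u\otimes\psi\in C([0,T_*];L^2).
\]
Now \eqref{psit} and \eqref{ns} give the required continuity of $\psi_t$, $u_t$ and $c_t$. \qed

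\section{Non-existence of solutions beyond Gaussian decay}

Let $\sigma>2$ and $V(y)=\langle y\rangle^\sigma$, so that $\rho_0=e^{-V}$. Put
\[
r(y)=(y_1^2+y_2^2)^{1/2},\qquad\zeta(y)=e_3\times y,\qquad d\nu=\rho_0r^2dy .
\]
We call a scalar function axisymmetric if it is invariant under rotations about $e_3$. We need a Faber-Krahn inequality for the finite measure $\nu$.

\begin{lemma}\label{lem:fk}
There are $c,L_*>0$ with the following property. Let $f$ be axisymmetric, with $f$ and $r\nabla f$ bounded. If $\nu(\{f\ne0\})\le e^{-L}$ and $L\ge L_*$, then
\[
\int|\nabla f|^2d\nu\ge cL^{2-2/\sigma}\int f^2d\nu .
\]
\end{lemma}

\begin{proof}
Regard $r$ as the radial variable of $\R^4$. Then $f$ is a function on $\R^4\times\R$, and $\nu$ is a constant multiple of $e^{-V}$ times Lebesgue measure on $\R^5$. Let $g=fe^{-V/2}\in H^1(\R^5)$. Integration by parts gives
\[
\begin{split}
\int_{\R^5}|\nabla f|^2e^{-V}&=\int_{\R^5}|\nabla g|^2+\Big(\tfrac14|\nabla V|^2-\tfrac12\Delta V\Big)g^2\\
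&\ge\int_{\R^5}|\nabla g|^2+\big(cV^{2-2/\sigma}-C\big)g^2 .
\end{split}
\]
The set $\{g\ne0,\ V\le L/2\}$ has Lebesgue measure at most $Ce^{-L/2}$. On it we use the inequalities of H\"older and Sobolev, with exponent $10/3$. On $\{V>L/2\}$ we use the potential term. This yields
\[
\int_{\R^5}g^2\le C\big(e^{-L/5}+L^{2/\sigma-2}\big)\Big(\int_{\R^5}|\nabla f|^2e^{-V}+\int_{\R^5}g^2\Big).
\]
For large $L$ the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Suppose that $(\rho,u)$ is a strong solution on $[0,T]$. We may take $s=2$.

\underline{Step 1}. The angular velocity. Rotating the solution about $e_3$ gives another solution with the same data and the same value of $|F-\mathbb I|_\infty$. After decreasing $T$, Lemmas \ref{lem:korn} and \ref{lem:uniq} show that the solution is invariant under these rotations. We may also assume $|F-\mathbb I|\le1/2$.

Let $b(t)=|\nabla u(t)|_\infty\in L^2(0,T)$ and $\Omega=u\cdot\zeta/r^2$. The horizontal part of $u$ vanishes on the axis, so it is bounded by $br$. Hence $|\Omega|+r|\nabla\Omega|\le Cb$.

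Let $\varphi$ be axisymmetric, with $\varphi$ and $r\nabla\varphi$ bounded. Then $\dv(\varphi\zeta)=0$. Symmetry gives $\zeta\cdot\nabla u=e_3\times u$, and from this one computes
\[
Q(\rho,\nabla u):\nabla(\varphi\zeta)=\alpha r^2\nabla\Omega\cdot\nabla\varphi,\qquad
(u_t+u\cdot\nabla u)\cdot\zeta=(\partial_t+u\cdot\nabla)(r^2\Omega).
\]
Test the momentum equations with $\varphi\zeta$. This is allowed because $\varphi\zeta$ is Lipschitz and $\rho$ decays rapidly. Pass to Lagrangian coordinates, with
\[
\omega=\Omega\circ X,\qquad\bar r=r\circ X,\qquad d\nu_t=\rho_0\bar r^2dy .
\]
For a.e. $t$ and all such $\varphi$ we obtain
\begin{equation}\label{swirl}
\int\Big(\omega_t+2\frac{\bar r_t}{\bar r}\omega\Big)\varphi\,d\nu_t+\alpha\int F^{-\top}\nabla\omega\cdot F^{-\top}\nabla\varphi\,d\nu_t=0 .
\end{equation}
Here $|\bar r_t|\le b\bar r$, so $\bar r$ is comparable to $r$ and $\nu_t$ is comparable to $\nu$. The identity $(\bar r^2\omega)_t=v_t\cdot\zeta(X)$ shows that $\omega\in H^1(0,T;L^2(\nu))$. This justifies the energy estimates below.

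\underline{Step 2}. Positivity. Testing \eqref{swirl} with $f=(-\omega)_+$ gives
\[
\frac d{dt}\int f^2d\nu_t\le2b\int f^2d\nu_t .
\]
Since $\Omega_0\ge0$, we get $\omega\ge0$.

By averaging over rotations, \eqref{swirl} holds for all smooth test functions supported off the axis. So the continuous function $\Gamma=\rho_0\bar r^2\omega\ge0$ is a weak solution there of
\[
\Gamma_t=\alpha\dv\Big(F^{-1}F^{-\top}\big(\nabla\Gamma-(\psi_0+2\nabla\bar r/\bar r)\Gamma\big)\Big).
\]
This equation is uniformly parabolic, with locally bounded coefficients in $\{r>0\}$. Its nonnegative weak solutions obey the parabolic Harnack inequality \cite{as}. The set $\{r>0\}$ is connected, and $\Gamma$ is positive somewhere for all small times. Therefore $\omega>0$ in $(0,T]\times\{r>0\}$.

Let $L_0\ge L_*$ be large, to be fixed below. Choose a compact subset of $\{r>0\}$ whose complement has $\nu$-measure at most $e^{-L_0}$. By continuity, there is $\epsilon>0$ such that
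\begin{equation}\label{start}
\nu(\{\omega(t)<2\epsilon\})\le e^{-L_0}\qquad\text{for }T/2\le t\le T .
\end{equation}

\underline{Step 3}. Iteration. Let $\tilde\omega=\omega\exp(2\int_0^tb)$. Since $\omega\ge0$, \eqref{swirl} implies that for $\varphi\ge0$,
\[
\int\tilde\omega_t\varphi\,d\nu_t+\alpha\int F^{-\top}\nabla\tilde\omega\cdot F^{-\top}\nabla\varphi\,d\nu_t\ge0 .
\]
Put $k_n=\epsilon(1+2^{-n})$, $L_n=2^nL_0$ and $f_n=(k_n-\tilde\omega)_+\le2\epsilon$. Taking $\varphi=f_n$ gives
\begin{equation}\label{fn}
\frac d{dt}\int f_n^2d\nu_t+c\int|\nabla f_n|^2d\nu_t\le2b\int f_n^2d\nu_t .
\end{equation}
We construct times $t_n$ such that
\begin{equation}\label{ind}
\nu(\{\tilde\omega(t)<k_n\})\le e^{-L_n}\qquad\text{for }t_n\le t\le T .
\end{equation}
For $n=0$, take $t_0=T/2$ and use \eqref{start}. Assume \eqref{ind}. By Lemma \ref{lem:fk}, \eqref{fn} and Gronwall's inequality,
\[
\int f_n(t)^2d\nu\le C\epsilon^2e^{-L_n}\exp\big(-c_1L_n^{2-2/\sigma}(t-t_n)\big),\qquad t_n\le t\le T,
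\]
where $C$ and $c_1>0$ are independent of $n$, $L_0$ and $\epsilon$. Set
\[
t_{n+1}=t_n+2c_1^{-1}L_n^{2/\sigma-1}.
\]
On $\{\tilde\omega<k_{n+1}\}$ we have $f_n\ge2^{-n-1}\epsilon$. So for $t_{n+1}\le t\le T$ this set has $\nu$-measure at most $C4^ne^{-3L_n}$. If $L_0$ is large, this is at most $e^{-L_{n+1}}$ for every $n$, which closes the induction.

Because $\sigma>2$,
\[
\sum_{n\ge0}(t_{n+1}-t_n)\le CL_0^{2/\sigma-1}<T/2
\]
for large $L_0$. Thus \eqref{ind} holds at $t=T$ for all $n$, and $\tilde\omega(T)\ge\epsilon$ a.e. It follows that
\[
|v(T,y)|\ge\bar r\,\omega(T,y)\ge c\,r(y)\qquad\text{for a.e. }y\in\R^3 .
\]
This contradicts $v(T)\in L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\sigma\le1$, then \eqref{H3} holds and Theorem \ref{th1} applies to every $u_0\in H^s$. If $\sigma>1$, then $|\psi_0|\to\infty$ at infinity. Theorem \ref{th2}(a) for $s\ge3$, and Lemma \ref{lem:s2} for $s=2$, then give a velocity in $H^s$ with no solution. This proves (i).

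If $\sigma\le2$, then \eqref{H1} holds and $\Phi\le C\langle x\rangle^\sigma$. So \eqref{H2} holds for small $\kappa$ and every $u_0\in C_c^\infty$. If $\sigma>2$, Theorem \ref{th3} applies. This proves (ii).
\end{proof}

\end{document}
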